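\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\begin{document}

\title{An elementary bound on the Fiedler value\\ of large planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_{2\max}$ be the largest Fiedler value of a planar graph with $n$ vertices. Barri\`ere, Huemer, Mitsche and Orden proved that $2+\Theta(\frac{1}{n^2})\leq\lambda_{2\max}\leq 2+O(\frac1n)$, using circle packings and a specially constructed separator. We give a short proof that uses a breadth-first search tree and Euler's formula instead. A brief additional argument confirms their conjecture that, for large $n$, the maximum is attained by the doublewheel.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices. Its \emph{Laplacian matrix} is the symmetric matrix of the quadratic form
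$$Q(f)=\sum_{xy\in E}\bigl(f(x)-f(y)\bigr)^2,\qquad f:V\to\R.$$
Its eigenvalues are written $0=\lambda_1\leq\lambda_2\leq\cdots\leq\lambda_n$, and $\lambda_2=\lambda_2(G)$ is the \emph{Fiedler value} of $G$. It is positive exactly when $G$ is connected~\cite{fiedler}. We write $\lambda_{2\max}$ for the largest Fiedler value of a planar graph with $n$ vertices.

Spielman and Teng~\cite{ST07} deduced from Koebe's circle packing theorem that $\lambda_2\leq 8\Delta/n$ for planar graphs of maximum degree $\Delta$. When the degrees are unrestricted, $\lambda_2$ need not tend to zero. Freitas~\cite{freitas} observed that it stays above~$2$ for the \emph{doublewheel} $C_{n-2}\ast 2K_1$, the join of a cycle with two non-adjacent vertices, and conjectured that $2$ is the correct limit. This was confirmed for planar graphs by the main theorem of~\cite{BHMO}:

\begin{theorem}[Barri\`ere-Huemer-Mitsche-Orden~\cite{BHMO}]\label{thm:main}
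$$2+\Theta\left(\frac{1}{n^2}\right)\leq\lambda_{2\max}\leq 2+O\left(\frac1n\right).$$
\end{theorem}

The difficulty lies in the upper bound, and the proof in~\cite{BHMO} is the only one we know of. It has two cases. If few edges meet the vertices of linear degree, it uses the circle packing embedding of~\cite{ST07}. Otherwise it builds a separator of constant size from a decomposition into wheels and ``diamonds'', and balances the resulting components on the unit circle. General separator theorems give a shorter route, developed in~\cite{BHMO} and by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, but it reaches only $2+O(1/\sqrt n)$.

The goal of this note is an elementary proof of Theorem~\ref{thm:main}, which needs no circle packing, no decomposition and no case distinction on the degrees. The same method then closes the gap between the two bounds, as conjectured in~\cite{BHMO}; see Table~\ref{tab:results}.

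\begin{table}[ht]
\renewcommand*\arraystretch{1.8}
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
$n>4416$ & $\lambda_{2\max}\leq 2+\frac{11520}{n-4416}$ & Theorem~\ref{thm:upper}\\ \hline
$n\geq 6$ & $\lambda_{2\max}\geq 4-2\cos\frac{2\pi}{n-2}=2+\Theta\left(\frac1{n^2}\right)$ & Lemma~\ref{lem:doublewheel}\\ \hline
$n\geq 10^{12}$ & $\lambda_{2\max}= 4-2\cos\frac{2\pi}{n-2}$ & Theorem~\ref{thm:exact} and Lemma~\ref{lem:doublewheel}\\ \hline
\end{tabular}
\end{center}
\caption{The results proved here. The first two rows form Theorem~\ref{thm:main}.}
\label{tab:results}
\end{table}

Our only spectral tool is the Courant-Fischer principle, in the following form. Here $\|f\|^2=\sum_{x\in V}f(x)^2$.

\begin{lemma}[Courant-Fischer]\label{lem:rayleigh}
If $f:V\to\R$ has sum zero, then $\lambda_2\|f\|^2\leq Q(f)$.
\end{lemma}

The idea is to look for two vertices with many common neighbors. In a plane graph, such a pair lies on a $4$-cycle with many vertices on both sides, and this cycle gives the upper bound at once. The pair is provided by the next theorem.

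\begin{theorem}\label{thm:common}
Every planar graph with $n\geq4$ vertices and $\lambda_2\geq2$ has two vertices with at least $\frac{n-96}{1440}$ common neighbors.
\end{theorem}

We prove it in Section~\ref{sec:common} by a count that combines three known ingredients:
\begin{itemize}
\item A test function that vanishes on a separator and is constant on each side. This is a two-part form of the separator technique of~\cite{BHMO}. From that paper we also take the use of Euler's formula to count the edges leaving a separator.
\item A balanced fundamental cycle of a breadth-first search tree, an idea of Lipton and Tarjan~\cite{LT}. We include the folklore proof by duality.
\item The distance to a fixed vertex as a test function. Bounding $\lambda_2$ through distances goes back to Alon and Milman~\cite{AM}; see also~\cite{LQ} for planar graphs.
\end{itemize}

The upper bound of Theorem~\ref{thm:main} follows in Section~\ref{subsec:upper}, and the lower bound is checked in Section~\ref{sec:lower}. Section~\ref{subsec:exact} contains the sharp bound and is not needed for Theorem~\ref{thm:main}.

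\section{Proof of Theorem~\ref{thm:common}}\label{sec:common}

For $A\subseteq V$, let $\partial A$ be the number of edges with exactly one endpoint in $A$. The two \emph{sides} of a cycle $C$ in a plane graph are the sets of vertices strictly inside and strictly outside $C$. No edge joins the two sides.

\begin{lemma}\label{lem:sides}
If $A,B\subseteq V$ are disjoint and non-empty, and no edge joins them, then
$$\lambda_2\leq\max\left\{\frac{\partial A}{|A|},\frac{\partial B}{|B|}\right\}.$$
\end{lemma}

\begin{proof}
Let $f$ equal $|B|$ on $A$, $-|A|$ on $B$, and $0$ elsewhere. Then $f$ has sum zero, $Q(f)=|B|^2\,\partial A+|A|^2\,\partial B$ and $\|f\|^2=|B|^2|A|+|A|^2|B|$. Apply Lemma~\ref{lem:rayleigh}.
\end{proof}

A \emph{fundamental cycle} of a spanning tree $T$ consists of a path in $T$ and one edge outside $T$.

\begin{lemma}[see also~\cite{LT}]\label{lem:cycle}
In a plane triangulation with $n\geq4$ vertices, every spanning tree $T$ has a fundamental cycle $C$ such that $|A|+\frac{|C|}{2}\geq\frac n3$ for both sides $A$ of $C$.
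\end{lemma}

\begin{proof}
The duals of the edges outside $T$ form a tree $T^*$ of maximum degree at most~$3$ on the $N=2n-4$ faces. Like every tree, $T^*$ has a node all of whose branches have at most $N/2$ nodes. Deleting the edge $e^*$ from this node to its largest branch leaves two subtrees, each with at least $(N-1)/3$ nodes. Let $C$ be the fundamental cycle of the edge dual to $e^*$. No other edge of $T^*$ crosses $C$, so the two subtrees consist of the faces inside and the faces outside $C$. By Euler's formula, the number of faces on the side $A$ is $2|A|+|C|-2$. Thus $2|A|+|C|-2\geq(2n-5)/3$, which implies the statement.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:common}.}
Let $G$ be a plane graph with $\lambda_2\geq2$, and let $s$ be the largest number of common neighbors of two distinct vertices. As $G$ is connected, it has a breadth-first search tree $T$. Let $h(x)$ be the distance from $x$ to the root, and call the sets $h^{-1}(i)$ \emph{levels}. Extend $G$ to a triangulation and take the cycle $C$ that Lemma~\ref{lem:cycle} gives for $T$. Its vertices form a path in $T$, so each level contains at most two of them. From now on, only the edges of $G$ are counted.

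Some side $A$ of $C$ satisfies $\partial A\geq2|A|$. This is trivial if a side is empty, and follows from Lemma~\ref{lem:sides} otherwise. For $x\in A$, let $d(x)$ be the number of neighbors of $x$ on $C$, so that $\sum_{x\in A}d(x)=\partial A$. Give weight $d(x)-1$ to each $x\in A$, weight $\frac12$ to each vertex of $C$, and weight $0$ to all other vertices. The total weight is
$$\partial A-|A|+\frac{|C|}{2}\;\geq\;|A|+\frac{|C|}{2}\;\geq\;\frac n3.$$

The neighbors of level $i$ lie in levels $i-1$, $i$ and $i+1$, which contain at most six vertices of $C$. Hence \emph{every vertex has weight at most $5$}. Moreover, $d(x)-1\leq\binom{d(x)}{2}$, and each of the at most $15$ pairs among these vertices of $C$ has at most $s$ common neighbors. Hence \emph{every level has weight at most $15s+1$}.

Finally, let $\bar h$ be the mean of $h$. Since $h$ changes by at most $1$ along an edge, Lemma~\ref{lem:rayleigh} gives
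$$2\sum_{x\in V}\bigl(h(x)-\bar h\bigr)^2\leq Q(h-\bar h)\leq|E|\leq3n.$$
So at most $n/24$ vertices satisfy $|h(x)-\bar h|\geq6$, and the other vertices make up at most $12$ levels. Adding the weights, we get
$$\frac n3\leq 5\cdot\frac{n}{24}+12(15s+1),$$
that is, $n\leq1440s+96$.
\qed

\section{Upper bounds on $\lambda_{2\max}$}\label{sec:upper}

Both bounds of this section exceed $2$, so we only need to consider a plane graph $G$ with $\lambda_2\geq2$. Let $u,v$ be the vertices given by Theorem~\ref{thm:common}, and let $w_0,\ldots,w_{s-1}$ be all their common neighbors, in cyclic order around $u$. Indices are taken modulo $s$.

\subsection{The bound $2+O(1/n)$}\label{subsec:upper}

\begin{theorem}\label{thm:upper}
For $n>4416$, we have $\lambda_{2\max}\leq2+\frac{11520}{n-4416}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:common}, $s-3\geq\frac{n-4416}{1440}>0$. Let $k=\lfloor s/2\rfloor$. The $4$-cycle $uw_0vw_k$ separates $w_1,\ldots,w_{k-1}$ from $w_{k+1},\ldots,w_{s-1}$, so each of its sides $A$ has at least $\frac{s-3}{2}$ vertices. The edges leaving $A$ form a bipartite planar graph on $|A|+4$ vertices, so $\partial A\leq2(|A|+4)-4=2|A|+4$. Lemma~\ref{lem:sides} gives $\lambda_2\leq2+\frac{8}{s-3}\leq 2+\frac{11520}{n-4416}$.
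\end{proof}

\subsection{The sharp bound}\label{subsec:exact}

To go further, we let the test function rise and fall gradually on each side of the $4$-cycle.

\begin{lemma}\label{lem:spanning}
Every planar graph with $n\geq10^{12}$ vertices and $\lambda_2\geq2$ contains $K_{2,n-2}$. More precisely, $s=n-2$.
\end{lemma}

\begin{proof}
The paths $uw_jv$ cut the plane into $s$ regions. Let $R_j$ be the set of vertices in the open region bounded by $uw_jvw_{j+1}$. A vertex of $R_j$ is not a common neighbor of $u$ and $v$, so outside $R_j$ it can only be adjacent to $w_j$, to $w_{j+1}$, and to at most one of $u,v$. Also, two of the vertices $w_j$ can only be adjacent if they are consecutive.

Let $\ell=\lfloor\frac{s-2}{4}\rfloor$. Then $n\leq1440(4\ell+5)+96$, which implies $\ell-2\geq n/6000$. Suppose that some $R_j$ is non-empty. After shifting the indices, we may assume that $R_\ell\neq\emptyset$. Let $f$ take the values
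$$0,1,2,\ldots,\ell,\ell,\ldots,2,1,0\qquad\mbox{on}\qquad w_0,w_1,\ldots,w_{2\ell+1},$$
and the value $0$ on $u$, $v$ and the remaining $w_j$. On each $R_j$, let $f$ equal $\max\{f(w_j),f(w_{j+1})\}$. The non-zero terms of $Q(f)$ are bounded as follows:
\begin{itemize}
\item The edges $w_jw_{j+1}$ contribute at most $2\ell$ in total.
\item The edges from $w_j$ to $u$ and $v$ contribute $2f(w_j)^2$.
\item For $x\in R_j$, the edge from $x$ to $u$ or $v$, if there is one, contributes $f(x)^2$. The edges from $x$ to $w_j$ and $w_{j+1}$ together contribute at most $(f(w_j)-f(w_{j+1}))^2\leq f(x)^2$. If $j=\ell$ they contribute $0$, while $f(x)=\ell$.
\end{itemize}
Writing $q(f)=Q(f)-2\|f\|^2$, we conclude that $q(f)\leq2\ell-\ell^2<0$.

Define $g$ in the same way, using $w_{2\ell+1},\ldots,w_{4\ell+2}$. The same count gives $q(g)\leq2\ell$. Let $a\leq n\ell$ and $b\geq\ell^2$ be the sums of the values of $f$ and $g$, respectively. The supports of $f$ and $g$ lie on different sides of the cycle $uw_0vw_{2\ell+1}$, so
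$$q(bf-ag)=b^2q(f)+a^2q(g)\leq\ell^3\bigl(2n^2-\ell^2(\ell-2)\bigr)\leq\ell^3n^2\left(2-\frac{n}{6000^3}\right)<0.$$
Since $bf-ag$ has sum zero and $\lambda_2\geq2$, this contradicts Lemma~\ref{lem:rayleigh}.
\end{proof}

\begin{theorem}\label{thm:exact}
Every planar graph with $n\geq10^{12}$ vertices, other than the doublewheel, has $\lambda_2<4-2\cos\frac{2\pi}{n-2}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spanning}, $s=n-2$. If all the edges $w_jw_{j+1}$ are present, then $G$ contains the doublewheel, which has $3n-6$ edges, and so $G$ equals it. Hence we may assume that $w_0w_1\notin E$. Let $f(u)=f(v)=0$ and $f(w_j)=\sin\frac{2\pi j}{s}$. Then $f$ has sum zero and $f(w_0)\neq f(w_1)$, so
$$\lambda_2\|f\|^2\leq Q(f)<2\|f\|^2+\sum_{j=0}^{s-1}\bigl(f(w_j)-f(w_{j+1})\bigr)^2=\left(4-2\cos\frac{2\pi}{s}\right)\|f\|^2,$$
as required.
\end{proof}

\section{Lower bound on $\lambda_{2\max}$}\label{sec:lower}

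The doublewheel is planar, and its spectrum is well known. We include the computation, which completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}[see also~\cite{BHMO,freitas}]\label{lem:doublewheel}
For $n\geq6$, we have $\lambda_2(C_{n-2}\ast2K_1)=4-2\cos\frac{2\pi}{n-2}=2+\Theta(\frac1{n^2})$.
\end{lemma}

\begin{proof}
Let $s=n-2$, let $w_0,\ldots,w_{s-1}$ be the cycle, and let $u,v$ be the other two vertices. For $1\leq k\leq s-1$, the vector equal to $e^{2\pi ijk/s}$ at $w_j$ and to $0$ at $u,v$ is an eigenvector of the Laplacian with eigenvalue $4-2\cos\frac{2\pi k}{s}$. Three more eigenvectors complete a basis. They are constant on the cycle, and their values on the cycle, at $u$ and at $v$ are $(1,1,1)$, $(0,1,-1)$ and $(2,-s,-s)$. Their eigenvalues are $0$, $s$ and $s+2$. As $s\geq4$, the smallest positive eigenvalue is $4-2\cos\frac{2\pi}{s}=2+4\sin^2\frac{\pi}{s}$.
\end{proof}

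\section{Concluding remarks}

Theorem~\ref{thm:exact} and Lemma~\ref{lem:doublewheel} show that, for large $n$, the doublewheel is the unique planar graph of maximum Fiedler value. Molitierno~\cite{molitierno} obtained the analogous result for maximal outerplanar graphs, where the fan is extremal. Our overall plan, to find two dominant vertices and then show that they are adjacent to all the others, resembles that of Tait and Tobin~\cite{TT} for the largest adjacency eigenvalue of planar graphs. We have not treated the other graph classes studied in~\cite{BHMO}.

The constants were chosen to keep the arithmetic short, and it would be interesting to know the true threshold in Theorem~\ref{thm:exact}. Some threshold is necessary: the icosahedron has $\lambda_2=5-\sqrt5\approx2.76$, while the doublewheel with $12$ vertices has $\lambda_2\approx2.38$.

\end{document}
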